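\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ep{\varepsilon}
\def\cN{{\cal N}}
\def\cL{{\cal L}}
\begin{document}

\title{How much filtering of Fourier modes prevents collapse for the quintic nonlinear Schr\"odinger equation in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing quintic nonlinear Schr\"odinger equation in an interval, with Dirichlet or Neumann boundary conditions, when the Fourier mode $k$ is absorbed at a rate $\gamma_k$. We prove that no solution collapses if $\sum\gamma_k/k^3$ diverges. For powers near the critical one, the exact borderline is lower:
$$\gamma_k\sim\Big(\frac\pi2\Big)^5\frac{k^2}{\ln k\,(\ln\ln k)^4}.$$
With a smaller constant an open set of data collapses, and with a larger constant all solutions of near-critical power are global. In the Dirichlet case these two statements concern data symmetric about the midpoint. In particular, the filter $k^2/(\ln k)^p$ prevents every collapse if and only if $p\le1$.
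\end{abstract}
\maketitle

\section{Introduction}

In a bounded domain, a solution of the focusing nonlinear Schr\"odinger (NLS) equation is naturally described by its linear modes. Caputo, Efremidis and Hang \cite{CEH} took this point of view for an interval. They distinguished a slow resonant exchange between modes, established rigorously on the circle in \cite{GT}, from the fast transfer to high modes that accompanies collapse. One of their main conclusions is that filtering the high modes prevents collapse. They supported it by the finite mode equations and by simulations, and proposed a nonlocal absorption as its physical realization. This leaves the question of how strong the absorption has to be.

Without absorption, stable critical collapse follows the log-log law. It was predicted in \cite{Fr,LPSS} and proved by Perelman \cite{Pe} and by Merle and Rapha\"el \cite{MR1,MR2,MR3}. Planchon and Rapha\"el \cite{PR} treated domains. The arrest of collapse by viscosity, $\gamma_k\propto k^2$, was studied by Fibich and Levy \cite{FL} and by Passot, Sulem and Sulem \cite{PSS}. The closest result to ours is due to Darwich and Molinet \cite{DM}, following \cite{Da}. For the critical equation in $\mathbb R^d$, $d\le4$, with absorption $a|k|^{2s}$, they proved global existence for $s\ge1$ and the existence of collapse for $0<s<1$. Their construction of collapse uses the fact that the absorption is weaker than the dispersion by a power of $k$.

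Here we locate the transition, which lies between these powers, including its constant. At the transition the absorption is comparable to the radiation that produces the log-log law, so it has to be kept at leading order. We use the approximate profiles, the local virial method and the flux computation of Merle and Rapha\"el. The additional ingredients are a trapping region which tolerates the absorption, a lower bound on the radiation obtained by duality, and a power budget which applies without any assumption on the collapse rate.

Section II states the results. Section III gives the balance laws and proves the criterion for arbitrary power. Section IV describes the motion near the ground state. Sections V and VI treat filters below and above the threshold, and section VII concludes. Three technical proofs are given in the appendices.

\section{The filtered equation and its thresholds}

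We consider
\be\label{nls}
i\psi_t+\psi_{xx}+|\psi|^4\psi=-i\Gamma\psi,\qquad 0<x<\pi,
\ee
with homogeneous Dirichlet or Neumann conditions. The filter $\Gamma$ multiplies $\sin kx$, respectively $\cos kx$, by $\gamma_k\ge0$. We assume throughout that, for some $k_0\ge1$,
\be\label{hyp}
\gamma_k>0\mbox{ is nondecreasing and }\gamma_k/k^2\mbox{ is nonincreasing for }k\ge k_0 .
\ee
Any finite number of modes may thus be left undamped.

The energy space is $H^1_0$ in the Dirichlet case and $H^1$ in the Neumann case. It is an algebra on which the linear flow is a contraction. Hence each initial condition in it gives a unique maximal solution on an interval $[0,T)$. If $T<\infty$, then $\|\psi_x\|\to\infty$ as $t\to T$, and we say that the solution collapses. Here $\|\cdot\|$ is the $L^2$ norm, and we write $(f_1,f_2)={\rm Re}\int f_1\bar f_2$. The power and the Hamiltonian are
$$P=\int|\psi|^2dx,\qquad H=\int\Big(|\psi_x|^2-\frac13|\psi|^6\Big)dx .$$

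\begin{theorem}\label{t1}
If $\sum_{k\ge1}\gamma_k/k^3=\infty$, every solution of (\ref{nls}) in the energy space is global, for both boundary conditions.
\end{theorem}

The ground state $Q(y)=3^{1/4}{\rm sech}^{1/2}(2y)$ solves $Q''-Q+Q^5=0$ and has power $P_{cr}=\sqrt3\,\pi/2$. In the Neumann case half of it can concentrate at an end point. We then set $P_0=P_{cr}/2$ and call all $H^1$ data \emph{admissible}. In the Dirichlet case we set $P_0=P_{cr}$ and call admissible the $H_0^1$ data with $\psi(\pi-x)=\psi(x)$. This is the invariant class of odd modes, which contains the cascade from $A\sin x$ studied in \cite{CEH}. For $k\ge3$ we define $a_k$ by
\be\label{ak}
\gamma_k=a_k\,\frac{k^2}{\ln k\,(\ln\ln k)^4},\qquad\mbox{and we set}\quad a_*=\Big(\frac\pi2\Big)^5 .
\ee

\begin{theorem}\label{t2}
If $\limsup a_k<a_*$, then for every $\alpha>0$ there is a nonempty open set of admissible data with $|P-P_0|<\alpha$ whose solutions collapse.
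\end{theorem}

\begin{theorem}\label{t3}
If $\liminf a_k>a_*$, there is $\alpha>0$ such that all admissible data with $P<P_0+\alpha$ give global solutions.
\end{theorem}

By density, the open set of Theorem \ref{t2} contains data with finitely many modes. Theorem \ref{t3} makes no assumption on the Hamiltonian or on the shape of the data. If $\gamma_k=ak^2/(\ln k)^p$ for large $k$, with $a>0$ and $p\ge0$, Theorems \ref{t1} and \ref{t2} show that all solutions are global exactly when $p\le1$. Absorbing all high modes at a constant rate, however large, does not prevent collapse.

The constant comes from the two integrals
\be\label{const}
\kappa=\|Q'\|^2=\frac{P_{cr}}2,\qquad \mu=\frac14\|yQ\|^2=\frac{\pi^2P_{cr}}{64},\qquad a_*=\frac{\pi^3\mu}{\kappa}.
\ee
The following heuristic, in the spirit of the modulation theory of \cite{FP}, explains it. A core of width $\lambda=e^{-n}$ which contracts at the rate $b=-\lambda\lambda_t$ has the excess power $\mu b^2$. Its radiation, of order $e^{-\pi/b}$, limits $b$ to about $\pi/\ln n$. If $a_k=a$, the filter removes the power $2\kappa a/(b\,n\ln^4n)$ per unit of $n$. Completing the collapse therefore costs at least $\kappa a/(\pi\ln^2n)$, while at most $\mu\pi^2/\ln^2n$ is available. The two amounts agree for $a=a_*$.

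\section{Balance laws and arrest of collapse at arbitrary power}

Let $c_k$ be the coefficients of $\psi$ in the orthonormal sine or cosine basis, and let $\Pi_{\le N}$, $\Pi_{>N}$ be the projections on low and high modes. Put $g(k)=\gamma_{\max(k,k_0)}$, interpolated linearly in $k^2$ between integers, and
$$D=\sum g(k)|c_k|^2,\qquad X=(9+\|\psi_x\|^2)^{1/2}.$$
Constants, including those implied by $\lesssim$ and $\asymp$, may depend on the filter and on a bound for $P$. Differential relations hold almost everywhere, for locally absolutely continuous functions. The following is proved in Appendix A.

\begin{lemma}\label{l1}
Every solution satisfies
\begin{align}
P_t&=-2\sum\gamma_k|c_k|^2\le-2D+C,\label{bP}\\
(X^2)_t&\le-2\sum\gamma_kk^2|c_k|^2+C\|\psi\|_\infty^4X^2\le CX^4,\label{bX}\\
H_t&=-2\sum\gamma_kk^2|c_k|^2+2(\Gamma\psi,|\psi|^4\psi)\le CX^2D.\label{bH}
\end{align}
In particular, if $T<\infty$, then $\int_0^TD\,dt<\infty$ and $X\gtrsim(T-t)^{-1/2}$.
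\end{lemma}

\emph{Proof of Theorem \ref{t1}.} We count the power lost at each dyadic scale. A similar idea underlies the results on logarithmically weakened dissipation for the Navier--Stokes equations \cite{Tao,BMR}.

Suppose $T<\infty$. For large dyadic $N$, let $t_N'$ be the first time at which $X=2N$, and $t_N$ the last earlier time at which $X=N$. The intervals $(t_N,t_N')$ are disjoint, and their lengths are $\gtrsim N^{-2}$ by (\ref{bX}). Fix $t_0$ close to $T$. For large $N$, (\ref{bH}) gives on such an interval
$$H\le H(t_0)+CN^2\int_{t_0}^TD\,dt\le N^2/4,$$
so that $\|\psi\|_6^6\ge N^2$. The Bernstein and Gagliardo--Nirenberg inequalities give
$$\|\psi\|_6^6\lesssim(cN)^2+\|\Pi_{>cN}\psi\|^4N^2 .$$
For a small fixed $c$ we obtain $\|\Pi_{>cN}\psi\|\gtrsim1$, and so $D\gtrsim g(N)$. Summing over the intervals gives $\sum_Ng(N)/N^2<\infty$. By (\ref{hyp}), this means $\sum\gamma_k/k^3<\infty$. \hfill$\square$

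\section{Dynamics near the ground state}

From now on the data are admissible. In the Dirichlet case we move the origin to the midpoint. In the Neumann case we extend $\psi$ evenly to $(-\pi,\pi)$ and integrate over this doubled interval. In both cases $\psi$ is even and the critical power is $P_{cr}$.

We fix $\eta,\sigma\in(0,1/100)$ and then take $\alpha$ small. In this section constants may depend on $\eta$ and $\sigma$ but not on $\alpha$, and $o(1)$ tends to zero with $\alpha$.

\subsection{Profiles and modulation}

Let $\beta$ be smooth, even and nondecreasing on $z\ge0$. We take $\beta(z)=z^2/4$ for $|z|\le2-\eta$, and $\beta$ equal to a constant less than $1$ for $|z|\ge2$. Put
$$\Theta(z)=\int_0^z\sqrt{1-\beta},\qquad\mbox{so that}\quad \frac\pi2-j\eta\le\Theta(2-j\eta)\le\frac\pi2\quad(1\le j\le4).$$

\begin{lemma}\label{l2}
For small $|b|$ there is an even positive solution of $R_b''=(1-\beta(by))R_b-R_b^5$ with $R_0=Q$. It is $C^3$ in $b$ and decays exponentially, together with its derivatives, uniformly in $b$. Moreover
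\begin{gather}
\|R_b\|^2=P_{cr}+\mu b^2+o(b^2)\quad(b\to0),\label{massb}\\
-R_b'(y)/R_b(y)-\sqrt{1-\beta(by)}\to0\quad(b\to0,\ y\to+\infty).\label{wkb}
\end{gather}
\end{lemma}

The proof is in Appendix B. Let $\Lambda=\frac12+y\partial_y$, $\cL_b=\partial_y^2-1+ib\Lambda$ and $Q_b=R_be^{-iby^2/4}$. Then
\be\label{Qb}
\cL_bQ_b+|Q_b|^4Q_b=\Psi_b:=\big(b^2y^2/4-\beta(by)\big)Q_b .
\ee
By (\ref{wkb}), $R_b=\exp[-(1+o(1))\Theta(|by|)/|b|]$ for $|by|\ge1$. Thus $\Psi_b$ and its derivative are $O(\omega)$ in every polynomially weighted norm, where
$$\omega=\exp[-\Theta(2-2\eta)/|b|].$$
The same bound holds for $Q_b$ and $Q_b'$ in the region $|by|\ge2$.

Consider a time interval on which
\be\label{tube}
P<P_{cr}+\alpha,\qquad H<\alpha X^2,\qquad X>1/\alpha .
\ee
As recalled in Appendix B, after exchanging the two Neumann end points if necessary, we can write
\begin{gather}
\psi=\lambda^{-1/2}e^{i\theta}v(s,x/\lambda),\qquad v=Q_b+\ep,\qquad ds/dt=\lambda^{-2},\label{dec}\\
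(\ep,\Lambda Q_b)=(\ep,i\Lambda Q_b)=(\ep,i\Lambda^2Q_b)=0.\label{orth}
\end{gather}
The parameters are $C^1$, $\lambda\asymp1/X$, and $|b|+\|\ep\|_{H^1}=o(1)$.

Here and below the profiles are tacitly multiplied by $\chi(\lambda y)$, where $\chi$ is an even cutoff supported in $(-1,1)$ and equal to $1$ near $0$. This changes the identities below by $O(e^{-c/\lambda})$. Such errors are negligible compared with the quantity $\rho\gtrsim\lambda^2$ defined next, and we omit them.

Let $\Gamma_\lambda$ be the rescaled filter, with eigenvalues $\lambda^2\gamma_k$. We set
$$n=\ln\frac1\lambda,\qquad h=\lambda^2H,\qquad h_+=\max(h,0),\qquad \cN^2=\|\ep_y\|^2+|\ep(0)|^2,\qquad\rho=(\Gamma_\lambda Q,Q).$$
Note that $|\ep(y)|\lesssim(1+|y|)^{1/2}\cN$ and $\|\ep\|_\infty^4=o(\cN^2)$. By (\ref{hyp}),
\be\label{Gam}
\rho\asymp\lambda^2g(1/\lambda),\qquad|(\Gamma_\lambda f_1,f_2)|\lesssim\rho\|f_1\|_{H^1}\|f_2\|_{H^1}.
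\ee
The modes of $Q(x/\lambda)$ are concentrated at $k\asymp1/\lambda$, where the logarithms in (\ref{ak}) vary slowly. Therefore, if $a_k\le a$ for large $k$,
\be\label{rho}
\rho\le\frac{a\kappa+o(1)}{n\ln^4n}.
\ee
The reverse inequality holds if $a_k\ge a$ for large $k$. Equation (\ref{nls}) becomes
\be\label{veq}
v_s=i(\cL_bv+|v|^4v)-i(\theta_s-1)v+(b-n_s)\Lambda v-\Gamma_\lambda v .
\ee

\subsection{The local virial inequality}

We use the one-dimensional spectral property proved by Merle and Rapha\"el \cite{MR1}; see also its statement in \cite{YRZ}. For even $\ep=\ep_1+i\ep_2\in H^1(\mathbb R)$, it says that
$${\cal H}(\ep)=\int\big(|\ep_y|^2+10yQ^3Q'\ep_1^2+2yQ^3Q'\ep_2^2\big)\gtrsim\int\big(|\ep_y|^2+|\ep|^2e^{-|y|}\big)$$
whenever $\ep_1\perp Q,\Lambda Q$ and $\ep_2\perp\Lambda Q,\Lambda^2Q$. The right side is equivalent to $\cN^2$. For general even $\ep$ it follows that
\be\label{spec}
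{\cal H}(\ep)\ge c\,\cN^2-C\big[(\ep_1,Q)^2+(\ep_1,\Lambda Q)^2+(\ep_2,\Lambda Q)^2+(\ep_2,\Lambda^2Q)^2\big].
\ee
This applies on the rescaled interval, if we continue $\ep$ to zero with an arbitrarily small slope.

\begin{lemma}\label{l3}
There is $\delta>0$, independent of $\alpha$, such that under (\ref{tube})
\begin{gather}
|n_s-b|+|\theta_s-1|+|b_s|\lesssim\cN+\omega+\rho,\label{mod}\\
P_s=-(2+o(1))\rho,\qquad h_s\le-2n_sh+(2+o(1))\rho,\label{loss}\\
\mu b_s\ge\delta\cN^2-(1+o(1))h_+-C(\omega^2+\rho).\label{vir}
\end{gather}
\end{lemma}

\emph{Proof.} Differentiate (\ref{orth}) and use (\ref{Qb}), (\ref{Gam}) and (\ref{veq}). We obtain a linear system for the three quantities in (\ref{mod}), with right side $O(\cN+\omega+\rho)$. Its matrix is within $o(1)$ of the invertible matrix of Appendix B. This gives (\ref{mod}).

Since $v=Q+o(1)$ in $H^1$, the formula for $P_s$ follows from (\ref{Gam}). By (\ref{bH}),
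$$\lambda^2H_s=-2(\Gamma_\lambda v,-v_{yy})+2(\Gamma_\lambda v,|v|^4v).$$
The nonnegative quadratic form $(\Gamma_\lambda v,-v_{yy})$ lies above its tangent at $Q$, so it is at least $(\Gamma_\lambda Q,-Q'')-o(\rho)$. Hence $\lambda^2H_s\le2(\Gamma_\lambda Q,Q''+Q^5)+o(\rho)=(2+o(1))\rho$. This proves (\ref{loss}).

For (\ref{vir}), write $E(v)=v_{yy}+|v|^4v$. Since $\Lambda$ is skew-adjoint, (\ref{orth}) implies $(v,\Lambda Q_b)=(\Lambda v,i\Lambda Q_b)=0$. Differentiating $(\ep,i\Lambda Q_b)=0$ then gives
$$\big[(\partial_bQ_b,i\Lambda Q_b)-(\ep,i\Lambda\partial_bQ_b)\big]b_s=(E(v),\Lambda Q_b)+O(\rho).$$
The bracket equals $\mu+o(1)$.

We expand $(E(v),\Lambda Q_b)+H(v)$ in powers of $\ep$, noting that $H(v)=h$. Scaling gives the identities
$$(E(f),\Lambda f)=-H(f),\qquad E'(f)\Lambda f=(\Lambda+2)E(f).$$
By the first, the constant term vanishes. By the second, the linear term is $(\Lambda E(Q_b),\ep)$. Since $E(Q_b)=Q_b-ib\Lambda Q_b+\Psi_b$, this term reduces by (\ref{orth}) to $(\Lambda\Psi_b,\ep)=O(\omega\cN)$. At $b=0$ the quadratic term is
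$$\int\big[|\ep_y|^2-5Q^4\ep_1^2-Q^4\ep_2^2+(10\ep_1^2+2\ep_2^2)Q^3\Lambda Q\big]={\cal H}(\ep).$$
Its change with $b$ and all higher terms are $o(\cN^2)$. Thus
$$(\mu+o(1))b_s=-h+{\cal H}(\ep)+o(\cN^2)+O(\omega\cN+\rho).$$

The last three scalar products in (\ref{spec}) are $o(\cN)$ by (\ref{orth}). For the first, we use $H(Q_b)=-(\Psi_b,\Lambda Q_b)$ and expand the Hamiltonian:
$$h=-2(Q_b,\ep)+O(\omega+\cN^2).$$
This gives $h=o(1)$ and $(\ep_1,Q)^2\lesssim h^2+\omega^2+o(\cN^2)$. Since $-h-Ch^2\ge-(1+o(1))h_+$, we obtain (\ref{vir}). \hfill$\square$

\subsection{Trapping and radiation}

The filter can increase the Hamiltonian, so we cannot rely on its sign. We compare $h$ with a power of $b$ instead. A comparison of this kind was used without absorption in \cite{Ra}.

\begin{lemma}\label{l4}
There is $K\ge4$, independent of small $\alpha$, with the following property. Suppose that (\ref{tube}), $b>0$ and $h\le\alpha b^K$ hold at some time. Then they persist as long as
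\be\label{small}
\rho\le\alpha^2b^{K+2}.
\ee
During this time the quantities
$$\nu=n+K\ln b,\qquad m=\mu b^2-(1+\sigma)h_+$$
satisfy
\be\label{mono}
\nu_s\ge(1-\sigma)b,\qquad m_s\ge\delta b\,\cN^2-C\omega^2-(2+3\sigma)\rho .
\ee
\end{lemma}

\emph{Proof.} While all the conditions hold, (\ref{mod}) and (\ref{vir}) give, for fixed $K'>0$,
$$n_s+K'\frac{b_s}b\ge b-C\cN+\frac{K'\delta\cN^2}{\mu b}-o(b).$$
Choose $K$ so large that the right side is at least $(1-\sigma)b$ for $K'=K/2$ and for $K'=K$. The second choice is the bound on $\nu_s$. The first, with (\ref{loss}) and (\ref{small}), gives
$$\big(\ln(h/b^K)\big)_s\le-2(1-\sigma)b+C\alpha b^2<0\qquad\mbox{when }\ \alpha b^K/2\le h\le\alpha b^K .$$
So the bound on $h$ persists. By (\ref{small}), $b$ cannot vanish. Also $H_+/X^2\lesssim h_+=o(\alpha)$ and $1/X\lesssim\rho^{1/2}=o(\alpha)$, so (\ref{tube}) persists.

Finally, Lemma \ref{l3} gives
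$$m_s\ge2\delta b\,\cN^2+(2\sigma-o(1))bh_+-C\cN h_+-C\omega^2-(2+2\sigma+o(1))\rho .$$
We have $C\cN h_+\le\delta b\,\cN^2+C'h_+^2/b$ and $h_+^2/b=o(bh_+)$. This proves (\ref{mono}). \hfill$\square$

The next lemma expresses that a contracting core must radiate, and that the radiated power is finite. It is proved in Appendix C.

\begin{lemma}\label{l5}
On any time interval where the conditions of Lemma \ref{l4} hold and $\lambda e^{1/b}\le1$,
\be\label{rad}
\int e^{-(\pi+35\eta)/b}\,ds\le C,
\ee
with $C$ independent of the interval.
\end{lemma}

\section{Filtering below the threshold allows collapse}

We prove Theorem \ref{t2}. Choose $a$ with $\limsup a_k<a<a_*$. By (\ref{const}) there is $B<\pi$ with $a\kappa<\mu B^3$. Choose $\sigma$ and $\eta$ so small that
\be\label{choice}
(2+3\sigma)(1+\sigma)a\kappa<2(1-\sigma)\mu B^3,\qquad(1+\sigma)B<\pi-4\eta .
\ee
We may assume that $\alpha$ is small. Take data (\ref{dec}) with $\ep=0$, choosing first $b(0)>0$ small and then $\lambda(0)$ very small. Since $H(Q_b)=O(\omega)$, the conditions of Lemma \ref{l4} hold strictly. The power is as close to $P_{cr}$ as we wish, $\nu(0)$ is as large as we wish, and
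$$m>m_*:=\mu B^2/\ln^2\nu .$$
These conditions define an open set of admissible data.

We claim that $m>m_*$ persists. While it holds, $b\ge B/\ln\nu$. Since $\nu\le n$, (\ref{rho}) gives
$$\rho\le\frac{(1+\sigma)a\kappa}{\nu\ln^4\nu}.$$
As $\nu$ is large and increasing, (\ref{small}) holds strictly and Lemma \ref{l4} remains in force.

Suppose now that $m_*\le m\le(1+\sigma)m_*$. Then $b\le(1+\sigma)B/\ln\nu$, and (\ref{choice}) gives $\omega^2\le e^{-(\pi-4\eta)/b}\le\nu^{-1-c}$ for some $c>0$. By (\ref{mono}),
$$(m-m_*)_s\ge\frac{2(1-\sigma)\mu B^3-(2+3\sigma)(1+\sigma)a\kappa}{\nu\ln^4\nu}-C\nu^{-1-c}>0 .$$
This proves the claim.

Hence $\nu_s\gtrsim1/\ln\nu$ and $\lambda\le e^{-\nu}$ on the whole interval of existence. Therefore
$$T=\int\lambda^2ds\lesssim\int_{\nu(0)}^\infty e^{-2\nu}\ln\nu\,d\nu<\infty ,$$
and the solution collapses. \hfill$\square$

\section{Filtering above the threshold arrests collapse}

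We prove Theorem \ref{t3}. Choose $a$ with $a_*<a<\liminf a_k$, and then $B,\sigma,\eta$ with
\be\label{choice2}
B>\pi+35\eta,\qquad(1-\sigma)a\kappa>\mu B^3 .
\ee
By Theorem \ref{t1} we may assume $\sum\gamma_k/k^3<\infty$. Then (\ref{hyp}) implies $g(k)\lesssim k^2/\ln k$. By (\ref{rho}) and Lemma \ref{l3}, we can fix $\alpha$ so small that under (\ref{tube})
\be\label{two}
\frac1{n\ln^4n}\lesssim\rho\lesssim\frac1n,\qquad-P_s\ge\frac{2(1-\sigma)a\kappa}{n\ln^4n},\qquad|n_s|\le\frac18 .
\ee

Suppose that a solution with $P(0)<P_{cr}+\alpha$ collapses at time $T$. Put $\tau=-\ln(T-t)$ and $P(T)=\lim_{t\to T}P(t)$. By Lemma \ref{l1}, $X\gtrsim e^{\tau/2}$. Since $H$ is not conserved, we do not know that (\ref{tube}) holds for all $t$ near $T$. We shall establish it on enough time windows to obtain incompatible bounds for $P(t)-P(T)$.

\subsection{An a priori bound}

Since $g(k)\gtrsim k^2/\ln^2k$, the Cauchy--Schwarz inequality gives $\|\psi\|_\infty\lesssim N^{1/2}+D^{1/2}N^{-1/2}\ln N$ for $N\ge2$. Taking $N=2+D^{1/2}\lesssim X$, we obtain $\|\psi\|_\infty^4\lesssim(1+D)\ln^4X$. For large $X$, the modes $k>cX$ carry at least half of $\|\psi_x\|^2$. Thus (\ref{bX}) yields
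$$(\ln X)_t\le-cX^2/\ln^2X+C(1+D)\ln^4X .$$
Dividing by $\ln^4X$ and integrating, we find
\be\label{apr}
\int_0^TX^2(\ln X)^{-6}dt<\infty .
\ee
Consequently each unit interval of large $\tau$ contains a time at which $X\lesssim\tau^3e^{\tau/2}$. Separating the times where $X\le e^{\tau(t)/2}$ from the others, we also obtain
\be\label{apr2}
\int_t^TX^{3/2}dt'\lesssim\tau(t)^6e^{-\tau(t)/4}.
\ee

We divide the large values of $\tau$ into consecutive windows $[\tau_0,\tau_0+L]$, where
$$l=\ln\tau_0,\qquad L=\tau_0\,l^{-20}.$$
A window is called \emph{quiet} if the power lost in it is at most $L/\tau_0=l^{-20}$. The sum of $L/\tau_0$ over all windows diverges, so infinitely many are quiet. In the rest of this section $o(1)$ refers to $\tau_0\to\infty$.

\subsection{Trapping in a quiet window}

Fix a quiet window and put $b_0=l^{-8}$. Its initial part of length $L/l$ contains a subinterval of length $l^2$ in which the loss is $O(l^3/\tau_0)$. In the first unit of this subinterval, choose a time at which $X=X_0\lesssim\tau^3e^{\tau/2}$. Since $X\gtrsim e^{\tau/2}$, the value $X_0\tau_0^{1/2}$ is reached within the subinterval.

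Let $I$ be the time interval which ends when this first happens and begins at the last earlier time with $X=X_0\tau_0^{1/4}$. On $I$, (\ref{bP}) and (\ref{bH}) give $H\lesssim l^3X_0^2$. Hence (\ref{tube}) holds on $I$, with
$$h_+\lesssim l^3\tau_0^{-1/2},\qquad n=\tau_0/2+O(L/l).$$
By (\ref{two}), the $s$-length of $I$ is $O(l^7)$. Across $I$, $n$ increases by $l/4+O(1)$.

We claim that $b>b_0$ at some time $t_1\in I$. Otherwise, put $q=|b|+b_0$. In (\ref{mod}) use $C\cN\le q/2+C'\cN^2/q$, and bound $\cN^2$ by (\ref{vir}). The terms containing $\omega$ add up to at most $|b|/2$. With a fixed constant $C_1$ we get
$$n_s\le b+|b|+b_0/2+C_1b_s/q+O(\tau_0^{-1/3})\le3b_0+C_1b_s/q .$$
Integration over $I$ gives $l/4\le O(1)+O(b_0l^7)+O(\ln(1/b_0))=O(\ln l)$. This is false for large $l$, which proves the claim.

At $t_1$ the conditions of Lemma \ref{l4} hold. We show that they persist to the end of the window, together with
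\be\label{win}
b>b_0/2,\qquad n=(1+o(1))\tau_0/2 .
\ee
As long as $b\ge b_0/2$ and $|n-\tau_0/2|\le\tau_0/4$, condition (\ref{small}) follows from (\ref{two}). Quietness gives $\int\rho\,ds\lesssim l^{-20}$, so the elapsed $s$-time is $O(\tau_0l^{-16})$. Since $|n_s|\le1/8$, this gives the statement on $n$. A descent of $b$ from $b_0$ to $b_0/2$ would lower $m$ by an amount $\asymp l^{-16}$. But (\ref{mono}) allows only $O(\tau_0e^{-l^8}+l^{-20})$ during such a descent. This proves (\ref{win}).

\subsection{The power needed to collapse}

Let $S\lesssim\tau_0l^{-16}$ be the $s$-time from $t_1$ to the end of the quiet window. Lemma \ref{l5} applies on this interval. Since $\omega^2\le e^{-(\pi-4\eta)/b}$ and $(\pi-4\eta)/(\pi+35\eta)\ge7/8$, H\"older's inequality gives $\int\omega^2ds\lesssim\tau_0^{1/8}$. By (\ref{mono}) and (\ref{win}),
$$\int\cN^2ds\lesssim\tau_0^{1/4}.$$
By (\ref{rad}), the set where $b>B/l$ has $s$-measure $O(\tau_0^{(\pi+35\eta)/B})$. Therefore, outside a set of $s$-measure $o(L)$,
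\be\label{typ}
b\le B/l,\qquad\cN\le\tau_0^{-1/4}.
\ee

At the end of the window $n\ge(\tau_0+L)/2-C$. Integrating (\ref{mod}) from $t_1$ gives
$$L/2-o(L)\le BS/l+o(L)+CS^{1/2}\tau_0^{1/8}.$$
Hence $S\ge(1-o(1))Ll/(2B)$. By (\ref{two}) and (\ref{win}), the power lost in the window is at least
$$(1-\sigma-o(1))\,\frac{2a\kappa}B\,\frac L{\tau_0\,l^3}.$$
A window which is not quiet loses more than $L/\tau_0$, so it satisfies the same bound. We sum over all windows after a given one and use $\int_{\tau_0}^\infty d\tau/(\tau\ln^3\tau)=1/(2l^2)$. For $t$ in the given window, this yields
\be\label{need}
P(t)-P(T)\ge(1-\sigma-o(1))\,\frac{a\kappa}{B\,l^2}.
\ee

\subsection{The power available}

In each quiet window choose a time $t_2$ at which (\ref{typ}) holds, at most $L$ units of $s$ after $t_1$. Then $n(t_2)\le\tau_0/2+L/4$. Put $N=\tau_0^{-1/8}/\lambda(t_2)$. By (\ref{massb}) and (\ref{typ}),
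\be\label{high}
\|\Pi_{>N}\psi(t_2)\|^2\le\big(\|Q_b\|+\tau_0^{1/8}\cN\big)^2\le P_{cr}+(1+o(1))\mu B^2/l^2 .
\ee

We next show that the power in the modes $k\le N$ hardly changes after $t_2$. In the rest of the window, (\ref{mono}) and (\ref{win}) give
$$N\lambda\lesssim\tau_0^{-1/8}\,l^{8K}e^{-b_0(s-s(t_2))/4}.$$
After the window, $X\gtrsim e^{(\tau_0+L)/2}$. Thus $N\lesssim X$ on $[t_2,T)$, and (\ref{nls}) gives
$$\Big|\frac d{dt}\|\Pi_{\le N}\psi\|^2\Big|\lesssim N^{1/2}\|\psi\|_5^5+N^2\lesssim N^{1/2}X^{3/2}.$$
The integral of the right side over the rest of the window is $\lesssim\int(N\lambda)^{1/2}ds\lesssim\tau_0^{-1/16}l^{4K+8}$. By (\ref{apr2}), its integral after the window is $\lesssim\tau_0^6e^{-L/8}$. Both are $o(l^{-2})$. Uniformly in $t\in[t_2,T)$ we therefore have
$$P(t_2)-P(t)=\|\Pi_{>N}\psi(t_2)\|^2-\|\Pi_{>N}\psi(t)\|^2+o(l^{-2}).$$

Keep $N$ fixed and let $t\to T$ through the times $t_2$ of later quiet windows. Along these times $b$, $\cN$ and $\lambda$ tend to zero. The function $f=e^{i\theta}\lambda^{-1/2}Q(x/\lambda)$ then satisfies
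$$(\psi,f)\to P_{cr},\qquad\|f\|^2\to P_{cr},\qquad\|\Pi_{\le N}f\|\to0 .$$
Hence $\liminf\|\Pi_{>N}\psi(t)\|^2\ge P_{cr}$ along this sequence. With (\ref{high}) we conclude that
$$P(t_2)-P(T)\le(1+o(1))\,\mu B^2/l^2 .$$
Comparison with (\ref{need}) gives $(1-\sigma)a\kappa\le\mu B^3$. This contradicts (\ref{choice2}) and proves Theorem \ref{t3}. \hfill$\square$

\section{Conclusion}

The arrest of collapse by filtering proposed in \cite{CEH} requires, for the quintic equation, an absorption rate that is almost quadratic in the mode number. Divergence of $\sum\gamma_k/k^3$ is sufficient at every power. Near the critical power it is not necessary, because radiation slows the contraction and gives the filter more time to act. The threshold there is $(\pi/2)^5k^2/[\ln k(\ln\ln k)^4]$, for both boundary conditions.

We have not decided the case $a_k\to a_*$, nor removed the symmetry assumption from Theorem \ref{t3} in the Dirichlet case. For large powers a range of filters remains open. For instance, $k^2/[\ln k(\ln\ln k)^q]$ prevents every collapse if $q\le1$ and allows collapse if $q>4$. For $1<q<4$ we exclude collapse only near the critical power. The log-log bound obtained by Kwak and Kwon \cite{KK} at arbitrary power, for undamped radial solutions in dimension at least two, may be a starting point for this question.

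\appendix

\section{Proof of the balance laws}

Let $F=|\psi|^4\psi$, which is continuous in time with values in the energy space. The mode equations are $\dot c_k=-(ik^2+\gamma_k)c_k+iF_k$. Integrating the equations for $|c_k|^2$ and summing by monotone convergence, we obtain (\ref{bP}) and
$$\frac d{dt}\|\psi_x\|^2=-2\sum\gamma_kk^2|c_k|^2+2(iF_x,\psi_x).$$
Together with $\|\psi\|_\infty^2\lesssim X$, this gives (\ref{bX}). Since $\psi$ is $C^1$ with values in the dual of the energy space,
$$\frac d{dt}\frac13\|\psi\|_6^6=2(F,\psi_t)=2(iF_x,\psi_x)-2(\Gamma\psi,F).$$
Subtraction gives the identity in (\ref{bH}). For the inequality, it suffices by Cauchy--Schwarz to show $D(F)\lesssim\|\psi\|_\infty^8D(\psi)$.

The function $r\mapsto g(\sqrt r)$ is nondecreasing and its quotient by $r$ is nonincreasing. It is therefore within a factor $2$ of a concave function, which has the form
$$A_0+A_1r+\int_0^\infty\min(r,z^{-2})\,dM(z)$$
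with $A_0,A_1\ge0$ and a positive measure $M$; see \cite{BL}. Moreover $\min(k^2,z^{-2})\asymp z^{-3}\int_0^z|e^{ik\zeta}-1|^2d\zeta$. For the odd or even periodic extension of $f$, it follows that
$$D(f)\asymp A_0\|f\|^2+A_1\|f_x\|^2+\int_0^\infty z^{-3}\int_0^z\|f(\cdot+\zeta)-f\|^2d\zeta\,dM(z).$$
The map $z\mapsto|z|^4z$ has Lipschitz constant $5\|\psi\|_\infty^4$ on the disc $|z|\le\|\psi\|_\infty$. Applying this to each term proves the required bound.

\section{Construction of the profiles and of the decomposition}

\emph{Proof of Lemma \ref{l2}.} Let $Y_c$ be the space of even continuous real functions with norm $\sup e^{c|y|}|f|$. Choose $c>0$ with $25c^2<1-\max\beta$. By the maximum principle, $T_b=(-\partial_y^2+1-\beta(by))^{-1}$ is positive and uniformly bounded on $Y_{c'}$ for $0\le c'\le5c$. Derivatives of $\beta(by)$ in $b$ grow only polynomially in $y$, so $T_b$ is smooth in $b$ as a map from $Y_{5c}$ to $Y_c$.

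Thus $(b,R)\mapsto R-T_b|R|^5$ is $C^3$ on $\mathbb R\times Y_c$. Its derivative in $R$ at $(0,Q)$ is a compact perturbation of the identity. It is injective, because the kernel of $L_+=-\partial_y^2+1-5Q^4$ is spanned by the odd function $Q'$. The implicit function theorem gives $R_b=T_b|R_b|^5>0$, even in $b$. Its $y$-derivatives are controlled by the equation. Expanding in $b$ gives
$$R_b=Q+\tfrac14b^2L_+^{-1}(y^2Q)+o(b^2).$$
Since $L_+\Lambda Q=-2Q$ and $(\Lambda Q,y^2Q)=-\|yQ\|^2$, we obtain (\ref{massb}).

The function $r=-R_b'/R_b$ solves $r'=r^2-1+\beta(by)+R_b^4$. For $y$ beyond a fixed constant, $R_b$ is convex and tends to zero, so $r>0$. Also $r\le1$, since otherwise $r$ would become infinite at a finite $y$. Along any sequence $b\to0$, $y\to\infty$, a subsequence of the translates of $r$ therefore converges to a bounded nonnegative solution on $\mathbb R$ of $r'=r^2-U$. Here $U>0$ is the limit of $1-\beta(by)$. The only such solution is $\sqrt U$, which proves (\ref{wkb}). \hfill$\square$

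\medskip
\emph{The decomposition (\ref{dec}).} We use the variational characterization of $Q$ \cite{We,MR1}. If $f_j\in H^1(\mathbb R)$ satisfy $\|f_j'\|\to\|Q'\|$, $\limsup\|f_j\|^2\le P_{cr}$ and $\limsup H(f_j)\le0$, then $f_j\to Q$ in $H^1$ up to translations and phases.

We apply this to rescaled functions satisfying (\ref{tube}) with $\alpha\to0$. In the Dirichlet case we extend them by zero. In the Neumann case we cut the circle at a point where the rescaled function is $o(1)$, and bring it to zero over a unit length on each side. By evenness, the center of concentration lies within $o(\lambda)$ of a fixed point of the reflection. This point is the midpoint in the Dirichlet case and an end point in the Neumann case. By continuity, it does not change on a time interval where (\ref{tube}) holds.

It remains to impose (\ref{orth}). Pair the directions $\Lambda Q$, $iQ$, $-iy^2Q/4$ of the parameters $\ln\lambda,\theta,b$ with $\Lambda Q$, $i\Lambda^2Q$, $i\Lambda Q$. The resulting matrix is triangular, with diagonal entries $\|\Lambda Q\|^2$, $-\|\Lambda Q\|^2$, $\mu$. The implicit function theorem gives locally unique $C^1$ parameters.

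\section{Lower bound on the radiation}

We prove Lemma \ref{l5}, working on a compact time interval. Put
$$G=e^{5\eta/b},\qquad A=G^4,\qquad w=G^{-7},\qquad p=e^{-\Theta(2-3\eta)/b},\qquad J=\int_{A\le|y|\le2A}|v|^2dy .$$
Then $\lambda A=o(1)$ and $\omega/b=o(p)$. Also $pG^{24}=o(1)$, because $123\eta<\pi/2$. Since $wp^2\ge e^{-(\pi+35\eta)/b}$, it suffices to bound $\int wp^2ds$. By (\ref{loss}), $\int\rho\,ds\lesssim1$.

\emph{A weighted virial bound.} Let $\Phi(0)=0$ and $\Phi'(m)=m^{-1}\exp(-35\eta\sqrt{\mu/m})$. Since $m=\mu b^2+O(b^4)$, $\Phi(m)$ is bounded and $\Phi'(m)\asymp w/b^2$. Multiplying the inequality for $m_s$ in (\ref{mono}) by $\Phi'(m)$ and integrating, we get
\be\label{c1}
\int\frac wb\,\cN^2ds\lesssim1+\int\frac{w\,\omega^2}{b^2}ds .
\ee

\emph{The outgoing flux.} As in \cite{MR3}, we measure the power outside the radius $\lambda A$. By (\ref{mod}) and (\ref{vir}),
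$$(\ln\lambda A)_s=-n_s-20\eta\,b_s/b^2\le-b+C\cN-c\,\cN^2/b^2+o(b)\le-b/2 .$$
Let $\phi$ be smooth, even and nondecreasing on $z\ge0$. We take $\phi=0$ on $[0,1/2]$, $\phi'>0$ on $[1,2]$ and $\phi=1$ on $[3,\infty)$. The local balance of power, with $\phi$ and $\phi'$ evaluated at $y/A$, reads
$$\frac d{ds}\int\phi|v|^2=-(\ln\lambda A)_s\int\frac yA\,\phi'|v|^2+\frac2A\,{\rm Im}\int\phi'\,\bar vv_y-2(\Gamma_\lambda v,\phi v).$$
On the support of $\phi'$ we have $\int|v_y|^2\lesssim\cN^2+\omega^2$. By Young's inequality and (\ref{Gam}), the right side is at least $cbJ-Cb^{-1}A^{-2}(\cN^2+\omega^2)-C\rho$. Since $A^{-2}\le w$,
\be\label{c2}
\int bJ\,ds\lesssim1+\int\frac wb(\cN^2+\omega^2)\,ds .
\ee

\emph{A test function joining the core to the flux.} Let $y_1=(2-4\eta)/b$, and let $W$ solve
$$W''=(1-b^2y^2/4)W,\qquad W(y_1)=1,\quad W'(y_1)=0 .$$
On $[y_1,(2+\eta)/b]$, Gronwall's inequality gives $|W|+|W'|\le G$. Beyond this interval, $W^2+W'^2/(b^2y^2/4-1)$ is nonincreasing. Hence $|W|\lesssim G$ and $|W'|\lesssim Gy$ for $y\ge y_1$. The second fundamental solution obeys the same bounds, so variation of constants gives $|\partial_bW|\lesssim G^3y^3$.

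Let $\chi_1$ increase from $0$ to $1$ on $[0,1]$, and let $\chi_2$ decrease from $1$ to $0$ on $[1,2]$. Define the even function
$$Z=wp\,\chi_1(y-y_1)\,\chi_2(y/A)\,We^{-iby^2/4}\qquad(y\ge0).$$
The $L^1$ norms of $Z$, $\Lambda Z$ and $\partial_bZ$, and the $H^1$ norm of $Z$, are $O(wpG^{20})$. On the support of $Z$, (\ref{wkb}) gives $|Q_b|\le pG$, so that $|v|\lesssim G^2(p+\cN)$ there. Since also $|v|\lesssim1$, equations (\ref{Gam}), (\ref{veq}) and (\ref{mod}) yield
$$\frac d{ds}(v,iZ)=(v,\cL_bZ)+O\big(wpG^{24}(p^2+\cN^2+\rho)\big).$$

We have $\cL_b(We^{-iby^2/4})=0$, so only derivatives of the cutoffs contribute to $\cL_bZ$. The outer cutoff contributes $O(wpG^3J^{1/2})$ to $(v,\cL_bZ)$. At the inner cutoff, $\ep$ contributes $O(wp\,b^{-1/2}\cN)$, and $Q_b$ contributes
$$2wp\int R_b(2\chi_1'W'+\chi_1''W)\,dy=2wp\int\chi_1'(R_bW'-R_b'W)\,dy\gtrsim wp^2 .$$
For the last inequality we used that $W\ge1$, $W'\ge0$ and $-R_b'\gtrsim R_b\ge p$ on $[y_1,y_1+1]$, by (\ref{wkb}). Since $wG^6=G^{-1}\le b$, Young's inequality gives
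$$\frac d{ds}(v,iZ)\ge c\,wp^2-C\Big(\frac wb\,\cN^2+bJ+\rho\Big).$$
The quantity $(v,iZ)$ is bounded. Integrating and using (\ref{c1}) and (\ref{c2}), we find
$$\int wp^2ds\lesssim1+\int\frac{w\,\omega^2}{b^2}ds=1+o(1)\int wp^2ds .$$
For small $\alpha$ the last term is absorbed in the left side, and (\ref{rad}) follows. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{CEH} J. G. Caputo, N. K. Efremidis and C. Hang, \emph{Fourier mode dynamics for the nonlinear Schr\"odinger equation in one-dimensional bounded domains}, arXiv preprint (March 2011).
\bibitem{GT} B. Gr\'ebert and L. Thomann, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 29}, 455 (2012).
\bibitem{Fr} G. M. Fraiman, Sov. Phys. JETP {\bf 61}, 228 (1985).
\bibitem{LPSS} M. J. Landman, G. C. Papanicolaou, C. Sulem and P. L. Sulem, Phys. Rev. A {\bf 38}, 3837 (1988).
\bibitem{Pe} G. Perelman, Ann. Henri Poincar\'e {\bf 2}, 605 (2001).
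\bibitem{MR1} F. Merle and P. Rapha\"el, Ann. of Math. {\bf 161}, 157 (2005).
\bibitem{MR2} F. Merle and P. Rapha\"el, Geom. Funct. Anal. {\bf 13}, 591 (2003).
\bibitem{MR3} F. Merle and P. Rapha\"el, J. Amer. Math. Soc. {\bf 19}, 37 (2006).
\bibitem{PR} F. Planchon and P. Rapha\"el, Ann. Henri Poincar\'e {\bf 8}, 1177 (2007).
\bibitem{FL} G. Fibich and D. Levy, Phys. Lett. A {\bf 249}, 286 (1998).
\bibitem{PSS} T. Passot, C. Sulem and P. L. Sulem, Physica D {\bf 203}, 167 (2005).
\bibitem{DM} M. Darwich and L. Molinet, \emph{Some remarks on the nonlinear Schr\"odinger equation with fractional dissipation}, arXiv:1511.08577.
\bibitem{Da} M. Darwich, \emph{Blowup for the damped $L^2$-critical nonlinear Schr\"odinger equation}, arXiv:1101.2763.
\bibitem{FP} G. Fibich and G. Papanicolaou, SIAM J. Appl. Math. {\bf 60}, 183 (1999).
\bibitem{Tao} T. Tao, Anal. PDE {\bf 2}, 361 (2009).
\bibitem{BMR} D. Barbato, F. Morandin and M. Romito, Anal. PDE {\bf 7}, 2009 (2014).
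\bibitem{YRZ} K. Yang, S. Roudenko and Y. Zhao, arXiv:1712.07647.
\bibitem{Ra} P. Rapha\"el, Math. Ann. {\bf 331}, 577 (2005).
\bibitem{KK} B. Kwak and S. Kwon, \emph{A universal bound on the blow-up rate for the focusing mass-critical nonlinear Schr\"odinger equation}, arXiv:2602.21968.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces} (Springer, 1976), Sec. 5.4.
\bibitem{We} M. I. Weinstein, Commun. Math. Phys. {\bf 87}, 567 (1983).
\end{thebibliography}
\end{document}
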